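\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sc}{\mathscr{S}}
\newcommand{\Tc}{\mathscr{T}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\length}{length}

\title{Matrix representations for toric parametrizations\\ by restriction to a line}
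\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Botbol, Dickenstein and Dohm proved that a surface in $\PP^3$, parametrized over a toric surface with finitely many local complete intersection base points, is represented by a matrix of linear syzygies of explicit degree. We give a short proof of their theorem, including the exponent of the implicit equation and both of their degree bounds. On the generic line through a point outside the surface, the matrix is a presentation of the function field of the source, so that its determinant is a characteristic polynomial. The bound $2d-\alpha$ comes from Pick's formula.
\end{abstract}

\section{Introduction}

A parametrization makes it easy to produce points of a rational surface, but not to recognize them. The implicit equation does recognize them, and for many purposes it can be replaced by a matrix which is cheaper to compute.

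\begin{defn}
A matrix of forms in $T_1,\dots,T_4$ is a \emph{representation matrix} of a surface $\Sc\subset\PP^3$ if the points at which it fails to have full rank, taken over an algebraic closure of the ground field, are exactly the points of $\Sc$.
\end{defn}

The idea of building such matrices from the syzygies of a parametrization $g$ is due to Sederberg and Chen \cite{SC95}. For linear syzygies it was justified over $\PP^2$ in \cite{BJ03} and \cite{BC05}, and for bidegree $(d,d)$ in \cite{BD07}, by means of the approximation complex $\Zc_\bullet$ of \cite{HSV83}. Botbol, Dickenstein and Dohm \cite[Sect.~4]{BDD09} then treated all projective toric surfaces. They showed that, from an explicit degree on, the graded parts of $\Zc_\bullet$ have determinant $F^{\deg(g)}$, where $F$ is the implicit equation.

Their proof has several layers. Acyclicity criteria show that $\Zc_\bullet$ resolves the symmetric algebra of the base ideal. This algebra is compared with the Rees algebra, and the difference is bounded by two spectral sequences and the local cohomology of the Koszul cycles. The determinant is then identified as in \cite[Th.~5.2]{BJ03}. The later treatments known to us, such as \cite{Bot11}, \cite{BC21} and \cite{CW26}, cover more general situations by the same method.

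We replace these steps by a computation on one line. Fix a point $p\notin\Sc$. Composing $g$ with the projection from $p$ makes the function field $L$ of the source a finite extension of the function field $K$ of $\PP^2$. The generic line through $p$ is defined over $K$, and its two equations cut out on the source the base scheme and one further point, with residue field $L$. A Hilbert function count shows that the monomials of degree $\nu\ge 2d-\alpha$ span $L$ over $K$. It follows that $(\Zc_\bullet)_\nu$ is exact at $p$, and that on the rest of the line its only homology is $L$. These two facts give the theorem.

Several ingredients have precedents. Implicitization over the function field of two of the coordinates is used in the algorithms of \cite{GV97} and \cite{PS08}. The comparison of the base ideal with two or three general combinations of its generators, and the use of linkage to bound degrees, appear in \cite[Sect.~2.3]{BBC14}. For $i=0$, formula \eqref{eq:hom} below is the description of row ideals as colon ideals, see \cite{EU08}, and for $i>0$ it is close to the criterion of proper sequences in \cite{HSV83}. What we add is the observation that the generic line through $p$ yields at once the rank at $p$ and the exponent $\deg(g)$, with no study of the symmetric algebra.

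Section~\ref{sec:toric} fixes the notation and Section~\ref{sec:tools} contains the computation on the line. The theorem is deduced in Section~\ref{sec:matrix} (see Theorem~\ref{thm:main} and Corollary~\ref{cor:main}). An example and some remarks follow in Sections~\ref{sec:example} and~\ref{sec:final}.

\section{Toric parametrizations}\label{sec:toric}

Let $k$ be a field, $L=k(s,t)$, and $Q\subset\mathbb{R}^2$ a two-dimensional lattice polygon. Let $A=\bigoplus_{n\ge0}A_n\subset L[\tau]$, where $A_n$ is spanned over $k$ by the monomials $s^it^j\tau^n$ with $(i,j)\in nQ\cap\ZZ^2$. We write $\mm$ for the irrelevant ideal of $A$ and $\Tc=\Proj(A)$ for the toric surface of $Q$.

We are given $g_1,\dots,g_4\in A_d$ such that the closed image of
\[
g=(g_1:g_2:g_3:g_4)\colon\Tc\dashrightarrow\PP^3
\]
is a surface $\Sc$. Its implicit equation $F\in k[\underline T]=k[T_1,\dots,T_4]$ is the irreducible form which generates the relations among the $g_i$, and $\deg(g)=[L:k(\Sc)]$. Put $I=(g_1,\dots,g_4)$. As in \cite{BDD09}, we assume that the base scheme is finite and locally a complete intersection in $\Tc$:
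\begin{itemize}
\item[(H)] $\Proj(A/I)$ is finite, possibly empty, and at each of its points $P$ its ideal in $\mathcal{O}_{\Tc,P}$ is generated by a regular sequence, necessarily of length two.
\end{itemize}

\subsection{Properties of the ring $A$}

Over any field, $A$ is generated by $A_1$, and the ratios of elements of $A_1$ generate the field $L$ \cite[Sect.~2.2]{CLS11}. By Hochster's theorem, $A$ is a Cohen--Macaulay domain of dimension three \cite[Th.~6.3.5]{BH}.

Let $\alpha\ge0$ be the largest integer such that $\alpha Q$ has no interior lattice point, and let $\beta$ be the number of lattice points on the boundary of $Q$. By Pick's formula, for $n\ge1$ the polygon $nQ$ contains
\[
E(n)=\mathrm{area}(Q)\,n^2+\tfrac{\beta}{2}\,n+1
\]
lattice points, of which $E(-n)$ are interior. Thus $E$ vanishes at $-1,\dots,-\alpha$, while $E(0)=1$. Hence $\alpha\le2$ and
\begin{equation}\label{eq:pick}
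\dim_k A_n=E(n)\qquad\text{for all } n\ge-\alpha .
\end{equation}

The canonical module $\omega$ of $A$ is needed only for the finer of the two bounds. It is the ideal spanned by the monomials coming from interior points \cite[Th.~6.3.5]{BH}, so $\omega_n=0$ for $n\le\alpha$. The two bounds are
\[
\nu_0=2d-\alpha,\qquad
\nu_1=\max\{\,d-\alpha,\ 2d+1-\indeg H^0_\mm(\omega/I\omega)\,\}\le\nu_0,
\]
where $\indeg$ is the least degree of a non-zero element, or $+\infty$ for the zero module.

\section{Algebraic tools}\label{sec:tools}

\subsection{The approximation complex and its determinant}

Let $e_1,\dots,e_4$ be the standard basis of $A^4$, and let $\delta$ be the Koszul differential on $\bigwedge^\bullet A^4$ with $\delta(e_j)=g_j$. Its cycles $Z_i\subset\bigwedge^iA^4$ are graded by the degree of their coefficients. The approximation complex $\Zc_\bullet$ has terms $\Zc_i=Z_i\otimes_k k[\underline T]$, and its differential is the Koszul differential $\epsilon$ with $\epsilon(e_j)=T_j$.

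The part $(\Zc_\bullet)_\nu$ of degree $\nu$ with respect to $A$ is a finite complex of free $k[\underline T]$-modules, whose maps are matrices of linear forms. The matrix $M_\nu$ of $(\Zc_1)_\nu\to(\Zc_0)_\nu$ is the matrix of linear syzygies. By its maximal minors we mean those of size $\dim_kA_\nu$.

For a $k$-algebra $R$ and $q\in R^4$, we denote by $\Zc_\bullet(q)$ the complex obtained by substituting $q$ for $\underline T$. Since $k$ is a field, its terms $Z_i\otimes_kR$ are the cycles of $\delta$ over $A\otimes_kR$.

We recall the determinant of a complex from \cite[Appendix~A]{GKZ94}. Let $N_\bullet$ be a finite complex of free modules of finite rank over a Noetherian factorial domain, and suppose that it is exact over the fraction field. Split a basis of each $N_i$ into two parts, so that the block of the differential going from the second part of $N_i$ to the first part of $N_{i-1}$ is square, with determinant $D_i\ne0$. Then $\det(N_\bullet)=D_1D_2^{-1}D_3\cdots$ is independent of the choices up to a unit, and for each prime element $\pi$
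\begin{equation}\label{eq:det}
\ord_\pi\det(N_\bullet)=\sum_i(-1)^i\length H_i(N_\bullet)_{(\pi)} .
\end{equation}

\subsection{The generic line through a point}

For the rest of this section we assume that $k$ is algebraically closed and that (H) holds, and we fix a point $p\in\PP^3\setminus\Sc$. A linear change of coordinates in $\PP^3$ amounts to a change of the basis $e_j$ and does not affect $I$. So we may suppose that $p=(0:0:0:1)$ and that $F$ is \emph{monic in $T_4$}. Then $g_1,g_2,g_3$ are algebraically independent. Put
\[
x=g_1/g_3,\qquad y=g_2/g_3,\qquad z=g_4/g_3,\qquad K=k(x,y).
\]
We have finite extensions $K\subset K(z)=k(\Sc)\subset L$. By Gauss's lemma, the minimal polynomial of $z$ over $K$ is $\Phi(\theta)=F(x,y,1,\theta)$.

Let $A_K=K\otimes_kA$. This is the ring of the polygon $Q$ over the field $K$, so in $A_K$ the elements $x,y$ are scalars. Let $\qq$ be the kernel of the multiplication map
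\[
\varphi\colon A_K\to L[\tau],\qquad c\otimes a\mapsto ca .
\]
The generic line through $p$ has equations $T_1=xT_3$ and $T_2=yT_3$. They pull back to the elements
\[
u=g_1-xg_3,\qquad v=g_2-yg_3
\]
of $A_K$, which lie in $IA_K\cap\qq$. We set $B=A_K/(u,v)$, and also write $\varphi$ for the induced map on $B$.

\begin{lem}\label{lem:line}
The sequence $u,v$ is regular and $IA_K\cap\qq=(u,v)$. In other words, $B$ is Cohen--Macaulay of dimension one and $\varphi$ is injective on $IB$.
\end{lem}

\begin{proof}
Let $\pp$ be a minimal prime of $(u,v)$. We claim that $\pp$ has height two and that $(u,v)_\pp$ equals $\qq_\pp$ or $(IA_K)_\pp$. This suffices: since $A_K$ is Cohen--Macaulay, $u,v$ is then regular and $(u,v)$ has no embedded primes, so the inclusion $IA_K\cap\qq\subset(u,v)$ can be checked at these $\pp$.

Suppose first that $g_3\notin\pp$. The ring $A_K[1/g_3]$ is a localization of a polynomial ring in two variables over $A[1/g_3]$, and dividing by $(u,v)$ substitutes $g_1/g_3$ and $g_2/g_3$ for the variables. The quotient is therefore a localization of $A[1/g_3]$, which $\varphi$ embeds in $L(\tau)$. So $(u,v)$ and $\qq$ agree once $g_3$ is inverted, and $\pp=\qq$. This prime has height two because $\varphi(A_K)$ has transcendence degree one over $K$.

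Suppose now that $g_3\in\pp$. Then $g_1,g_2\in\pp$, and the monic equation $F(g_1,\dots,g_4)=0$ gives $g_4\in\pp$. As $\pp$ has height at most two, it is the extension to $A_K$ of the ideal of a base point $P$, and it has height two. Let $\nn$ be the maximal ideal of $\mathcal{O}_{\Tc,P}$, and let $J$ be the ideal generated by the $g_i$, dehomogenized at $P$. By (H), the $k$-vector space $W=J/\nn J$ has dimension two, and $\bigoplus_nJ^n/\nn J^n$ is the polynomial ring $\Sym_kW$ \cite[Th.~1.1.8]{BH}.

The classes $\bar g_i$ span $W$ and satisfy $F(\bar g_1,\dots,\bar g_4)=0$ in $\Sym_kW$. Hence a linear form on $W$ which kills $\bar g_1,\bar g_2,\bar g_3$ also kills $\bar g_4$, and is zero. So $\bar g_1,\bar g_2,\bar g_3$ span $W$. They satisfy a non-trivial relation $c_1\bar g_1+c_2\bar g_2+c_3\bar g_3=0$ with $c_i\in k$, which in $K\otimes_kW$ reads
\[
c_1\bar u+c_2\bar v+(c_1x+c_2y+c_3)\,\bar g_3=0 .
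\]
The last coefficient is not zero, so $\bar u,\bar v$ span $K\otimes_kW$. Nakayama's lemma gives $(u,v)_\pp=(IA_K)_\pp$.
\end{proof}

\subsection{Bounds on the degree}

The degree $\nu$ enters the proof only through the condition
\begin{equation}\label{eq:span}
\varphi(B_\nu)=L\tau^\nu ,
\end{equation}
which says that the monomials with exponent in $\nu Q$ span $L$ over $K$.

\begin{lem}\label{lem:span}
Condition \eqref{eq:span} holds for all $\nu\ge\nu_0=2d-\alpha$.
\end{lem}

\begin{proof}
Since $u,v$ is a regular sequence of forms of degree $d$, formula \eqref{eq:pick} gives
\[
\dim_KB_n=E(n)-2E(n-d)+E(n-2d)\qquad\text{for } n\ge2d-\alpha .
\]
This does not depend on $n$, because $E$ is quadratic. As $B$ is Cohen--Macaulay of dimension one and $K$ is infinite, some $\ell\in B_1$ is a non-zero-divisor. Comparing dimensions, we get $B_{\nu+1}=\ell B_\nu$.

The space $V=\varphi(B_\nu)$ is not zero, since $\nu\ge0$, and $A_1V\subset\varphi(\ell)V$. Hence $\varphi(\ell)\neq0$, and the ring $\{c\in L\mid cV\subset V\}$ contains $K$ and $A_1/\varphi(\ell)$. Every ring between $K$ and $L$ is a field, so this ring is $L$. Thus $V=L\tau^\nu$.
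\end{proof}

The next lemma is a Cayley--Bacharach argument, compare \cite{EGH96}. A reader who only wants the bound $2d-\alpha$ may skip it.

\begin{lem}\label{lem:fine}
Condition \eqref{eq:span} holds for all $\nu\ge\nu_1$.
\end{lem}

\begin{proof}
Extension of scalars does not change $\nu_1$, so in this proof $\omega$ and $\mm$ refer to $A_K$. Let $C=A_K/\qq\subset L[\tau]$, a graded domain of dimension one, and let $0\ne\ell\in A_1$. The degree zero part of $C[1/\ell]$ contains $K$ and $A_1/\ell$, so it is $L$. Hence $H^1_\mm(C)=C[1/\ell]/C$ is $L\tau^\nu/\varphi(B_\nu)$ in degree $\nu$. By graded local duality \cite[Th.~3.6.19]{BH}, the $K$-dual of this space is
\[
\Ext^2_{A_K}(C,\omega)_{-\nu}\;\cong\;\Hom_{A_K}\bigl(C,\ \omega/(u,v)\omega\bigr)_{2d-\nu}.
\]
The isomorphism holds because $u,v$ is an $\omega$-regular sequence of forms of degree $d$ which annihilates $C$ \cite[Lemma~1.2.4]{BH}.

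An element of the right-hand side is given by some $\eta\in\omega_{2d-\nu}$ with $\qq\eta\subset(u,v)\omega$. The class of $\eta$ in $\omega/I\omega$ is killed by $\qq+(g_3)$, which is $\mm$-primary. Since $2d-\nu<\indeg H^0_\mm(\omega/I\omega)$, it follows that $\eta\in I\omega$. But $I\omega$ vanishes in degrees up to $d+\alpha$, and $2d-\nu\le d+\alpha$. So $\eta=0$.
\end{proof}

\subsection{The complex on the line}

We evaluate the complex at $p=(0,0,0,1)$ and on the rest of the line, which has the affine coordinate $\theta$.

\begin{lem}\label{lem:hom}
Suppose that \eqref{eq:span} holds.
\begin{enumerate}
\item[(a)] The complex $\Zc_\bullet(p)_\nu$ is exact.
\item[(b)] The only homology of the complex of $K[\theta]$-modules $\Zc_\bullet(x,y,1,\theta)_\nu$ is $H_0\cong L$, on which $\theta$ acts as multiplication by $z$.
\end{enumerate}
\end{lem}

\begin{proof}
Exactness in (a) can be tested over $K$. So both parts concern a point $q=(\lambda x,\lambda y,\lambda,\mu)\in R^4$, where $(R,\lambda,\mu)$ is $(K,0,1)$ in (a) and $(K[\theta],1,\theta)$ in (b). Put $e=e_4$ in (a) and $e=e_3$ in (b). On the basis
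\[
e_1-xe_3,\qquad e_2-ye_3,\qquad \lambda e_4-\mu e_3,\qquad e
\]
of $R^4$, the map $\epsilon$ takes the values $0,0,0,1$. The map $\delta$ takes the values $u,v,h,w$, where $h=\lambda g_4-\mu g_3$ and $w=\delta(e)$. Note that $h,w$ span the same $R$-module as $g_3,g_4$.

Let $\Kc_\bullet$ be the Koszul complex of $u,v,h$ over $A\otimes_kR$, built on the first three basis vectors. Every element of the exterior algebra is uniquely of the form $a+e\wedge b$ with $a,b\in\Kc_\bullet$, and
\[
\epsilon(a+e\wedge b)=b,\qquad \delta(a+e\wedge b)=(\delta a+wb)-e\wedge\delta b .
\]
So the cycles of $\Zc_\bullet(q)$ are the cycles of $\Kc_\bullet$, and its boundaries are those cycles $b$ for which $wb$ is a boundary of $\Kc_\bullet$. Multiplication by $w$ therefore gives an isomorphism
\begin{equation}\label{eq:hom}
H_i(\Zc_\bullet(q))\cong w\,H_i(\Kc_\bullet),
\end{equation}
which raises degrees by $d$.

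Put $B_R=B\otimes_KR$ and $L_R=L\otimes_KR$. Since $u,v$ is regular, $\Kc_\bullet$ has the homology of the two-term complex $B_R\xrightarrow{\,h\,}B_R$. In particular \eqref{eq:hom} vanishes for $i\ge2$. Extend $\varphi$ to a map from $B_R$ to the domain $L_R[\tau]$. It is injective on $IB_R$ by Lemma~\ref{lem:line}, and $\varphi(h)=(\lambda z-\mu)g_3\neq0$. If $hb=0$ in $B_R$, then $\varphi(b)=0$, hence $\varphi(wb)=0$, hence $wb=0$. So \eqref{eq:hom} vanishes for $i=1$ as well. Finally,
\[
H_0(\Zc_\bullet(q))_\nu\cong\frac{g_3(B_R)_\nu+g_4(B_R)_\nu}{h\,(B_R)_\nu}\cong\frac{L_R}{(\lambda z-\mu)L_R}.
\]
For the second isomorphism, apply $\varphi$, which is injective on the numerator, use \eqref{eq:span}, and divide by $g_3\tau^\nu$. The last module is zero in (a) and is $L[\theta]/(z-\theta)$ in (b).
\end{proof}

\section{The representation matrix}\label{sec:matrix}

We return to an arbitrary field $k$ and prove the results of \cite[Sect.~4]{BDD09}.

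\begin{thm}\label{thm:main}
Assume {\rm(H)}, and let $\nu\ge2d-\alpha$ or, more generally, $\nu\ge\nu_1$. Then $(\Zc_\bullet)_\nu$ is exact at every point outside $\Sc$. Its determinant $D$ and the greatest common divisor $\Delta$ of the maximal minors of $M_\nu$ satisfy
\[
D=\Delta=F^{\deg(g)}
\]
up to non-zero constants.
\end{thm}

\begin{proof}
The ring $A$ remains a domain over the algebraic closure of $k$, and this extension preserves (H), $F$, $\deg(g)$, the two bounds and the matrices of $(\Zc_\bullet)_\nu$. So we may take $k$ algebraically closed. By Lemma~\ref{lem:span} or Lemma~\ref{lem:fine}, we can apply Lemma~\ref{lem:hom} to every $p\notin\Sc$.

By part (a), the complex is exact at each such $p$. It is thus generically exact, and the minors which define $D$ can be chosen non-zero at $p$. The first of them is a maximal minor of $M_\nu$. Hence $D$ and $\Delta$ have no zeros or poles outside $\Sc$, so that up to constants $D=F^r$ and $\Delta=F^{r'}$ for some integers $r,r'$.

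Now fix one $p$ and substitute $q=(x,y,1,\theta)$ for $\underline T$. This sends $F$ to $\Phi$. A form which is not divisible by $F$ does not vanish at $(x,y,1,z)$, so its image is not divisible by $\Phi$. As all the minors involved are forms, $r$ is the order at $\Phi$ of $\det\Zc_\bullet(q)_\nu$, and $r'$ is the order at $\Phi$ of the greatest common divisor of the maximal minors of $M_\nu(q)$. By part (b), the only homology of $\Zc_\bullet(q)_\nu$ is
\[
\operatorname{coker}M_\nu(q)\cong L\cong K(z)^{\deg(g)}\cong\bigl(K[\theta]/(\Phi)\bigr)^{\deg(g)} .
\]
So $r=\deg(g)$ by \eqref{eq:det}, and $r'=\deg(g)$ by the Smith normal form over $K[\theta]$.
\end{proof}

\begin{cor}\label{cor:main}
Under the same hypotheses, $M_\nu$ is a representation matrix of $\Sc$.
\end{cor}

\begin{proof}
The matrix is surjective at every point outside $\Sc$, and $F$ divides all its maximal minors.
\end{proof}

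\section{An example}\label{sec:example}

\begin{exmp}
Let $Q$ be the unit triangle, so that $\Tc=\PP^2$ and $\alpha=2$. Take $d=2$ and $(g_1,\dots,g_4)=(s,\,t,\,1+st,\,st)\,\tau^2$. There are two simple base points, and
\[
F=T_4^2-T_3T_4+T_1T_2 .
\]
Here $L=K(z)$ with $z^2-z+xy=0$. Since $s=x/(1-z)$ does not lie in $K$, the monomials $1,s$ span $L$ over $K$. Thus \eqref{eq:span} holds for $\nu=1$ and fails for $\nu=0$. This agrees with Lemma~\ref{lem:fine}: we have $\omega\cong A(-3)$ and the saturation of $I$ contains a linear form, so $\nu_1=1$, whereas $\nu_0=2$. With rows indexed by $1,s,t$,
\[
M_1=\begin{pmatrix}
-T_4&-T_4&T_1&T_2\\
0&T_2&T_4-T_3&0\\
T_1&0&0&T_4-T_3
\end{pmatrix}.
\]
Up to sign, its maximal minors are $T_1F$, $T_2F$ and, twice, $(T_4-T_3)F$.
\end{exmp}

\section{Final remarks}\label{sec:final}

Each assumption has one role in the proof.
\begin{itemize}
\item The complete intersection condition makes the two equations of the line generate the base ideal at every base point.
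\item The Cohen--Macaulay property turns this local statement into the equality $IA_K\cap\qq=(u,v)$, and makes $u,v$ a regular sequence.
\item The bound $2d-\alpha$ is the degree from which the Hilbert function of $A_K/(u,v)$ is constant.
\end{itemize}
The power $F^{\deg(g)}$ then appears as the characteristic polynomial of $z$ acting on the $K$-vector space $L$. We never count the points of a fibre, so inseparable parametrizations need no special treatment. Neither do contracted curves or singular points of $\Tc$.

The acyclicity of the whole complex $\Zc_\bullet$ and the vanishing of $H^0_\mm(\Sym_A(I))_\nu$, which are intermediate steps in \cite{BDD09}, are neither used nor reproved here. Such statements remain useful for other questions, for instance the study of special fibres in \cite{BBC14}.

\end{document}
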